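# Normal forms and quotients for the skeleton charts of Grassmannian module varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huisgen-Zimmermann covered the Grassmannian variety of modules with a given radical layering by affine charts indexed by skeleta. A chart usually lists the same module many times. We remove all repetition caused by the unipotent radical of the acting group. Once a sequence of numerical invariants is fixed, the charts are covered by products of a coordinate slice with a full unipotent orbit, and the slices glue to a quasi-projective geometric quotient. For squarefree tops this yields explicit fine moduli spaces. We then settle her conjecture that constant orbit dimension suffices for a quotient. It holds over graded algebras, for arbitrary tops, but fails in Loewy length 4. For uniserial modules it fails even if non-separated quotients are admitted. The characteristic is arbitrary.

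## 1. Introduction and notation

The aim of this paper is to sharpen the affine cover theorem of [10] so that it classifies modules as well as parametrizing them. Let $\Lambda$ be a basic finite dimensional algebra with radical $J$, and $P$ a projective cover of a semisimple module $T$. The variety $\operatorname{Grass}(\mathbb S)$ consists of the submodules $C\subseteq JP$ for which $P/C$ has radical layering $\mathbb S$. Its $\operatorname{Aut}_\Lambda(P)$-orbits correspond to isomorphism classes.

The main result of [10] covers this variety by affine open charts $\operatorname{Grass}(\sigma)\subseteq\mathbb A^N$ with explicit coordinates. It also shows that their counterparts in the variety of all modules of a given dimension vector satisfy
$$\operatorname{GRASS}(\sigma)\cong\operatorname{Grass}(\sigma)\times\mathbb A^{N_0}.$$
The factor $\mathbb A^{N_0}$ accounts for only part of the redundancy, since the unipotent radical $U$ of $\operatorname{Aut}_\Lambda(P)$ still acts on $\operatorname{Grass}(\sigma)$. We split off this action too. The tool is a sequence of integers $\varepsilon(M)$, the *endomorphism profile* of $M$, whose terms decrease to $\dim\operatorname{Hom}_\Lambda(M,JM)$. The following summarizes Theorems 3.2, 3.4 and 3.6.

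**Theorem A.**

1. *Every point of $\operatorname{Grass}(\sigma)$ has a $U$-stable affine open neighborhood $X\times\mathbb A^{m_0}$, where $X$ is a coordinate slice and each $\{x\}\times\mathbb A^{m_0}$ lies in a $U$-orbit. The number $m_0$ is determined by the associated graded module. If $\Lambda$ is graded, it is the largest possible exponent for this neighborhood.*
2. *The subvariety $\operatorname{Grass}(\mathbb S,\varepsilon)$ of modules with profile $\varepsilon$ has an open cover by sets $\operatorname{Grass}(\sigma,\tau)$, where $\tau\subseteq N$, such that*
$$\operatorname{Grass}(\sigma,\tau)\cong X(\sigma,\tau)\times\mathbb A^{\tau},\qquad \operatorname{GRASS}(\sigma,\tau)\cong X(\sigma,\tau)\times\mathbb A^{\tau}\times\mathbb A^{N_0}.$$
*Here $X(\sigma,\tau)$ is obtained by setting the coordinates in $\tau$ equal to zero, and the sets $\{x\}\times\mathbb A^\tau$ are exactly the $U$-orbits. The $X(\sigma,\tau)$ glue to a quasi-projective geometric quotient $\operatorname{Grass}(\mathbb S,\varepsilon)/U$.*
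3. *If $T$ is squarefree, setting further coordinates equal to $1$ produces finitely many fine moduli spaces. Together they contain every module with radical layering $\mathbb S$.*

Part (3) answers, for squarefree tops, the problem of generically classifying the modules in each irreducible component of $\operatorname{Grass}(\mathbb S)$ [11, Problem (8)].

One would like to replace the profile by the one invariant that is plainly necessary, the orbit dimension. Huisgen-Zimmermann conjectured that this is possible [9, Remarks on quotients of $\operatorname{Grass}(\mathbb S)$]; compare [11, Problem (5)]. Suppose that $T$ is squarefree, that all orbits in $\operatorname{Grass}(\mathbb S)$ are closed, and that their dimension is constant on each irreducible component. The conjecture predicts a geometric quotient by $\operatorname{Aut}_\Lambda(P)$, and hence a coarse moduli space. We decide it in Section 4.

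**Theorem B.**

1. *The conjecture holds if $\Lambda$ is graded by path length, in particular if $J^3=0$. In this case $T$ may be arbitrary.*
2. *The conjecture fails for an algebra with $J^4=0$.*
3. *There is a smooth irreducible affine variety $\operatorname{Grass}(\mathbb S)$ of uniserial modules, with all orbits of dimension $1$, whose orbits cannot all be distinguished by an invariant morphism to a variety, separated or not.*

We place these results in context. Individual orbits were described in [3] for uniserial modules, in [9] for squarefree tops, and in [10] for the group $U$. Fine moduli spaces for modules without proper top-stable degenerations were constructed in [9] and [5]. Normalizing coordinates in order of increasing weight is a classical technique. It underlies Pukanszky's cross-sections for unipotent groups [4, Section 3.1] and Belitskii's algorithm [13].

In characteristic zero, general stratifications with geometric quotients are due to Greuel and Pfister [6] and to Bérczi, Hoskins and Kirwan [2]. For graded unipotent groups, quotients exist under hypotheses on the stabilizers by Bérczi, Doran, Hawes and Kirwan [1], and in all characteristics by Modin [12]. Modin's work gives another route to the unipotent quotient needed for Theorem B(1). What Theorem A adds is a module-theoretic description of the strata and an explicit splitting of the skeleton charts, with no hypothesis on grading or characteristic. For tops that are not squarefree, we factor out the remaining group $\operatorname{Aut}_\Lambda(T)$ only in the situation of Theorem B(1).

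Throughout, $K$ is algebraically closed and $\Lambda=K\Gamma/I$, where $I$ is admissible and $J^{L+1}=0$. The vertices of $\Gamma$ are denoted $e_i$ and the simple modules $S_i$. The product $pq$ means "$p$ after $q$". We call $\Lambda$ *graded* if $I$ is homogeneous for path length, and put $\operatorname{gr}M=\bigoplus_l J^lM/J^{l+1}M$. Varieties are reduced and separated, while prevarieties need not be separated.

## 2. Skeleton charts and the endomorphism profile

### 2.A. Reminder: charts and quotients

Fix a radical layering $\mathbb S=(\mathbb S_0,\dots,\mathbb S_L)$ with $\mathbb S_0=T$. Write $P=\bigoplus_{r\le t}\Lambda z_r$, where $z_r=e(r)z_r$ for a vertex $e(r)$. Then
$$\operatorname{Aut}_\Lambda(P)=U\rtimes\operatorname{Aut}_\Lambda(T),\qquad U=1+\operatorname{Hom}_\Lambda(P,JP).$$
Let $\mathcal T_0\cong(K^*)^t$ be the torus rescaling the $z_r$.

A *path in $P$* is a symbol $uz_r$, where $u$ is a path in $\Gamma$ starting in $e(r)$. A *skeleton compatible with $\mathbb S$* is a set $\sigma$ of such paths which is closed under initial subpaths and has exactly $\dim e_i\mathbb S_l$ members of length $l$ ending in $e_i$. The set $\operatorname{Grass}(\sigma)$ consists of those $C\in\operatorname{Grass}(\mathbb S)$ for which the paths of length $l$ in $\sigma$ induce a basis of $J^lM/J^{l+1}M$ for every $l$. Here and below, $M=P/C$.

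Let $\widetilde N$ be the set of pairs $(\alpha p,q)$, where $p,q\in\sigma$, $\alpha$ is an arrow from the end of $p$ to the end of $q$, and the *weight* $\operatorname{length}(q)-\operatorname{length}(\alpha p)$ is nonnegative. Let $N$ consist of the pairs with $\alpha p\notin\sigma$, and $N'$ of the pairs of positive weight with $\alpha p\in\sigma$. For $A\subseteq\widetilde N$, we write $A[k]$ for its subset of weight $k$.

**Theorem 2.1** [10, 3.3, 3.8, 3.12, 3.17, 3.18]. *The $\operatorname{Grass}(\sigma)$ form an open cover of $\operatorname{Grass}(\mathbb S)$ and are stable under $U\rtimes\mathcal T_0$. The coefficients of the expansions $\alpha p=\sum_q c_{\alpha p,q}\,q$ in $P/C$ embed $\operatorname{Grass}(\sigma)$ as a closed subvariety of $\mathbb A^N$. There is an isomorphism $\operatorname{GRASS}(\sigma)\cong\operatorname{Grass}(\sigma)\times\mathbb A^{N_0}$ whose first component preserves isomorphism types.*

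Let $A(M)$ be the image of $\operatorname{End}_\Lambda(M)$ in $\operatorname{End}_\Lambda(T)$. The stabilizer of $C$ is the unit group of $\{f\in\operatorname{End}_\Lambda(P)\mid fC\subseteq C\}$, and it maps onto $\operatorname{Aut}_\Lambda(M)$. Consequently
$$\dim\operatorname{Aut}_\Lambda(P).C=\dim\operatorname{Hom}_\Lambda(P,M)-\dim\operatorname{End}_\Lambda(M),\tag{1}$$
$$\{g\in\operatorname{Aut}_\Lambda(T)\mid g(U.C)=U.C\}=A(M)^\times.\tag{2}$$

We use three facts about quotients.

- A morphism which has local sections, and whose fibres are the orbits of a group action, is a geometric quotient.
- Geometric quotients of the members of a finite stable open cover glue to a geometric quotient in the category of prevarieties.
- The modules in an $\operatorname{Aut}_\Lambda(P)$-stable subvariety have a coarse moduli space if and only if that subvariety has a categorical quotient whose fibres are the orbits [9, Criterion 2.6].

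### 2.B. The endomorphism profile

**Definition 2.2 and comments.** Let $E_0(M)$ be the space of $K$-linear maps $\phi:M\to M$ which commute with the $e_i$ and satisfy $\phi(J^lM)\subseteq J^{l+1}M$ for all $l$. Let $E_k(M)$ be the subspace of those $\phi$ which induce $\Lambda$-endomorphisms of all the subquotients $J^lM/J^{l+k+2}M$. Equivalently,
$$(\phi\alpha-\alpha\phi)J^lM\subseteq J^{l+k+2}M\qquad\text{for all arrows }\alpha\text{ and all }l.$$
These spaces decrease with $k$, and $E_k(M)=\operatorname{Hom}_\Lambda(M,JM)$ for $k\ge L-1$.

The *endomorphism profile* of $M$ is $\varepsilon(M)=(\dim E_k(M))_{k\ge0}$. We denote by $\operatorname{Grass}(\mathbb S,\varepsilon)$ the set of points of $\operatorname{Grass}(\mathbb S)$ with profile $\varepsilon$. It is $\operatorname{Aut}_\Lambda(P)$-stable, and only finitely many profiles occur.

### 2.C. A matrix model for the unipotent action

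Let $V=\bigoplus_lV_l$ be the vector space with basis $\sigma$, graded by length, with the $e_i$ acting according to endpoints. Let $\mathcal R_k$ be the space of tuples $x=(x_\alpha)$ with one map $x_\alpha:e_iV\to e_jV$ of degree $k+1$ for each arrow $\alpha:e_i\to e_j$. Put $\mathcal R=\bigoplus_{k\ge0}\mathcal R_k$ and write $x=\sum_kx^{(k)}$ accordingly.

The matrix entries of $x\in\mathcal R$ are indexed by $\widetilde N$: the entry $x_{\alpha p,q}$ is the coefficient of $q$ in $x_\alpha(p)$. The entries of weight $k$ make up $x^{(k)}$. For $A\subseteq\widetilde N$, we write $x|_A$ for the family of entries indexed by $A$.

Let $R(\sigma)\subseteq\mathcal R$ be the closed subvariety of tuples which satisfy the relations in $I$ and have $x^{(0)}_\alpha(p)=\alpha p$ whenever $\alpha p\in\sigma$. Each $x\in R(\sigma)$ turns $V$ into a $\Lambda$-module $M_x$. Evaluating a path $q\in\sigma$ in $M_x$ gives $q$ plus longer paths, so $J^lM_x=V_{\ge l}$. By Theorem 2.1 we may identify
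$$\operatorname{Grass}(\sigma)=\{x\in R(\sigma)\mid x|_{N'}=0\},$$
the coordinates of that theorem being $x|_N$.

Let $\mathfrak h_k$ consist of the linear maps $V\to V$ of degree $k$ which commute with the $e_i$, and put $\mathfrak h=\bigoplus_{k\ge1}\mathfrak h_k$. The group $H=1+\mathfrak h$ acts on $R(\sigma)$ by $h.x=(hx_\alpha h^{-1})$, leaving $x^{(0)}$ unchanged.

**Lemma 2.3.** *Two points of $\operatorname{Grass}(\sigma)$ lie in the same $U$-orbit if and only if they lie in the same $H$-orbit of $R(\sigma)$.*

*Proof.* Suppose that $u\in U$ and $uC=C'$. The induced isomorphism $P/C\to P/C'$ fixes each $z_r$ modulo the radical. It therefore fixes each $q\in\sigma$ modulo longer paths, and its matrix lies in $H$.

Conversely, an element $h\in H$ conjugating the two tuples is an isomorphism $P/C\to P/C'$ fixing each $z_r$ modulo the radical. Any lift of $h$ to $P$ belongs to $U$ and takes $C$ to $C'$. ∎

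Write $[\phi,x]=(\phi x_\alpha-x_\alpha\phi)_\alpha$ and $E_k(x)=E_k(M_x)$. Then
$$E_k(x)=\{\phi\in\mathfrak h\mid[\phi,x]^{(j)}=0\text{ for }j\le k\}.$$
Thus each $\dim E_k$ is upper semicontinuous. The sets $\operatorname{Grass}(\mathbb S,\varepsilon)$ are therefore locally closed, and the profile is constant on a dense open subset of each irreducible component of $\operatorname{Grass}(\mathbb S)$. For $k\ge1$, put
$$W_k(x)=\{[\phi,x]^{(k)}\mid\phi\in E_{k-1}(x)\}\subseteq\mathcal R_k,$$
so that $W_k(x)\cong E_{k-1}(x)/E_k(x)$.

**Lemma 2.4.** *Let $x\in R(\sigma)$, $h=1+\phi\in H$ and $k\ge1$.*

1. *The tuples $h.x$ and $x$ agree in all weights below $k$ if and only if $\phi\in E_{k-1}(x)$. In that case, $(h.x)^{(k)}=x^{(k)}+[\phi,x]^{(k)}$.*
2. *$W_k(h.x)=W_k(x)$.*
3. *$W_k(x)$ contains $[\mathfrak h_k,x^{(0)}]$, and the latter space projects onto $K^{N'[k]}$.*

*Proof.* (1) We have $h.x-x=[\phi,x]h^{-1}$. Multiplication by an element of $H$ does not change the nonzero component of lowest weight of a tuple.

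(2) The same remark applies to $[h\psi h^{-1},h.x]=h[\psi,x]h^{-1}$. It shows that $E_{k-1}(h.x)=hE_{k-1}(x)h^{-1}$, and that corresponding elements yield the same component of weight $k$.

(3) Any $\psi\in\mathfrak h_k$ lies in $E_{k-1}(x)$ and satisfies $[\psi,x]^{(k)}=[\psi,x^{(0)}]$. If $\alpha p\in\sigma$, then
$$[\psi,x^{(0)}]_\alpha(p)=\psi(\alpha p)-x_\alpha^{(0)}\psi(p).$$
These values can be prescribed arbitrarily: put $\psi(z_r)=0$ and define $\psi$ on $\sigma$ by induction on length. ∎

## 3. Splitting off the orbits

### 3.A. Pivot sets and normal forms

**Definition 3.1 and comments.** Let $\tau\subseteq N$ consist of indices of positive weight, and put $\tilde\tau=N'\sqcup\tau$. We call $\tau$ a *pivot set* of $x\in R(\sigma)$ if the projection $W_k(x)\to K^{\tilde\tau[k]}$ is bijective for every $k\ge1$. Let $R(\sigma,\tau)$ be the set of points with pivot set $\tau$, and define
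$$\operatorname{Grass}(\sigma,\tau)=\operatorname{Grass}(\sigma)\cap R(\sigma,\tau),\qquad X(\sigma,\tau)=\{x\in\operatorname{Grass}(\sigma,\tau)\mid x|_\tau=0\}.$$
The preimage of $\operatorname{Grass}(\sigma,\tau)$ in $\operatorname{GRASS}(\sigma)$ is denoted $\operatorname{GRASS}(\sigma,\tau)$.

Consider the matrix of the linear map $\mathfrak h\to\mathcal R$, $\phi\mapsto[\phi,x]$. The definition says that, for each $k$, the rows of weight at most $k$ indexed by $\tilde\tau$ form a basis of the span of all rows of weight at most $k$. Pivot sets can thus be found by Gaussian elimination. Moreover, $X(\sigma,\tau)$ is a quasi-affine variety, described by the equations of [10], the equations $x|_\tau=0$, and rank conditions defined over $\mathbb Z$.

**Theorem 3.2.**

1. *The sets $\operatorname{Grass}(\sigma,\tau)$ which meet $\operatorname{Grass}(\mathbb S,\varepsilon)$ are contained in it and form an open cover of it. They are stable under $U\rtimes\mathcal T_0$.*
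2. *For $x\in\operatorname{Grass}(\sigma,\tau)$, the orbit $U.x$ meets $X(\sigma,\tau)$ in exactly one point $\operatorname{nf}(x)$. The map*
$$\operatorname{Grass}(\sigma,\tau)\longrightarrow X(\sigma,\tau)\times\mathbb A^\tau,\qquad x\longmapsto(\operatorname{nf}(x),x|_\tau),$$
*is an isomorphism of varieties, and*
$$|\tau|=\dim\operatorname{Hom}_\Lambda(P,JM_x)-\dim\operatorname{Hom}_\Lambda(M_x,JM_x).$$
*Consequently, $\operatorname{GRASS}(\sigma,\tau)\cong X(\sigma,\tau)\times\mathbb A^\tau\times\mathbb A^{N_0}$.*
3. *$\operatorname{Grass}(\mathbb S,\varepsilon)$ has a quasi-projective geometric quotient by $U$, of which the $X(\sigma,\tau)$ form an open cover.*

The proof rests on the corresponding statement for $H$.

**Proposition 3.3.** *Given $x\in R(\sigma,\tau)$ and $a\in K^{\tilde\tau}$, there is a unique point $\Theta(x,a)\in H.x$ with $\Theta(x,a)|_{\tilde\tau}=a$. The map $\Theta:R(\sigma,\tau)\times K^{\tilde\tau}\to R(\sigma,\tau)$ is a morphism.*

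*Proof.* By Lemma 2.4(2), $R(\sigma,\tau)$ is $H$-stable. Let $y\ne y'$ be points of $H.x$, and let $k\ge1$ be the least weight in which they differ. By Lemma 2.4(1), $y'^{(k)}-y^{(k)}$ is a nonzero element of $W_k(y)$. It therefore has a nonzero coordinate in $\tilde\tau[k]$. This proves uniqueness.

The dimensions of the $E_k(y)$ are constant on the reduced variety $R(\sigma,\tau)$. As kernels of bundle maps of constant rank, these spaces form vector bundles. The maps
$$E_{k-1}(y)\longrightarrow K^{\tilde\tau[k]},\qquad\phi\longmapsto[\phi,y]\big|_{\tilde\tau[k]},$$
form a surjection of vector bundles. Locally, they thus have right inverses $s_{k,y}$ which depend regularly on $y$.

Start with $y=x$. For $k=1,\dots,L-1$ in turn, replace $y$ by $(1+\phi).y$, where
$$\phi=s_{k,y}\bigl(a|_{\tilde\tau[k]}-y|_{\tilde\tau[k]}\bigr).$$
By Lemma 2.4(1), the $k$-th step preserves all entries of weight below $k$ and gives the entries in $\tilde\tau[k]$ their prescribed values. The final point is $\Theta(x,a)$. Near any given pair $(x,a)$, all steps are regular, so $\Theta$ is a morphism. ∎

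*Proof of Theorem 3.2.* (1) By Lemma 2.4(3), the coordinate functions indexed by $N'[k]$ are linearly independent on $W_k(x)$. They can be supplemented from $N[k]$ to a basis of the dual of $W_k(x)$. So every point has a pivot set.

The pivot set determines the profile, because $\dim W_k(x)=|\tilde\tau[k]|$. Where the profile is constant, the $W_k(x)$ form subbundles, and having pivot set $\tau$ is an open condition. Stability under $U$ follows from Lemmas 2.3 and 2.4(2). The torus $\mathcal T_0$ acts by conjugation with matrices which are diagonal in the basis $\sigma$. Each $g\in\mathcal T_0$ thus rescales the coordinates and satisfies $W_k(g.x)=g.W_k(x)$, so it preserves pivot sets.

(2) By Lemma 2.3 and Proposition 3.3, the unique point in question is $\operatorname{nf}(x)=\Theta(x,0)$. The displayed map has the inverse $(y,a)\mapsto\Theta(y,(0,a))$, where $(0,a)\in K^{N'}\times K^\tau$.

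The matrix units of $\mathfrak h$ correspond to the pairs $(p,q)$ of paths in $\sigma$ with a common endpoint and with $q$ longer than $p$. Those for which $p$ has positive length form $N'$. The number of the others is $\sum_r\dim e(r)JM_x=\dim\operatorname{Hom}_\Lambda(P,JM_x)$. On the other hand,
$$|N'|+|\tau|=\sum_k\dim W_k(x)=\dim\mathfrak h-\dim\operatorname{Hom}_\Lambda(M_x,JM_x).$$
This gives the formula for $|\tau|$. The last assertion follows from Theorem 2.1.

(3) The maps $\operatorname{nf}$ are geometric quotients. They glue to a geometric quotient $\operatorname{Grass}(\mathbb S,\varepsilon)\to\mathcal Q$, where $\mathcal Q$ is a prevariety. It remains to find an ample line bundle on $\mathcal Q$.

Let $B$ be the product, over all $l$ and $i$, of the Grassmannians of quotients of $e_iJ^lP/e_iJ^{l+1}P$ of dimension $\dim e_i\mathbb S_l$. The surjections $\operatorname{gr}P\to\operatorname{gr}M$ define a $U$-invariant map $\gamma:\operatorname{Grass}(\mathbb S)\to B$. It is a morphism, since on each chart it is given by evaluating paths at $x^{(0)}$. By definition, $\operatorname{Grass}(\sigma)$ is the preimage of the open set $B_\sigma$ over which $\sigma$ induces a basis of the tautological graded quotient bundle.

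Using this bundle in place of $V$ in the definition of $\mathcal R_k$, we obtain vector bundles on $B$ which are trivialized over each $B_\sigma$. The subspace $W_k$ of the fibre over $\gamma(C)$ does not depend on $\sigma$. Indeed, it consists of the tuples of maps of degree $k+1$ induced on $\operatorname{gr}M$ by the $\phi\alpha-\alpha\phi$, for $\phi\in E_{k-1}(M)$. Hence
$$C\longmapsto(\gamma(C),W_1,\dots,W_{L-1})$$
is a $U$-invariant morphism from $\operatorname{Grass}(\mathbb S,\varepsilon)$ to a fibre product $B'$ of Grassmann bundles over $B$. The variety $B'$ is projective, and each $\operatorname{Grass}(\sigma,\tau)$ is the preimage of an open subset $B'_{\sigma,\tau}$.

Under the induced morphism $\mathcal Q\to\bigcup B'_{\sigma,\tau}$, the preimage of $B'_{\sigma,\tau}$ is the quasi-affine variety $X(\sigma,\tau)$. So this morphism is quasi-affine. The pullback of an ample line bundle under a quasi-affine morphism is ample [7, 5.1.12], and thus $\mathcal Q$ is quasi-projective. ∎

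### 3.B. Splitting without fixing the profile

The part of the orbit which is visible in $\operatorname{gr}M$ can be split off on open subsets of the whole chart. We view $\operatorname{gr}M$ as a $K\Gamma$-module and put
$$m_0(M)=\dim\operatorname{Hom}_\Lambda(P,JM)-\dim\operatorname{Hom}_{K\Gamma}(\operatorname{gr}M,\operatorname{rad}\operatorname{gr}M).$$

**Theorem 3.4.** *Every $C\in\operatorname{Grass}(\sigma)$ has a $U\rtimes\mathcal T_0$-stable affine open neighborhood $\Omega\subseteq\operatorname{Grass}(\sigma)$ such that*
$$\Omega\cong\{x\in\Omega\mid x|_\tau=0\}\times\mathbb A^\tau$$
*for some $\tau\subseteq N$ with $|\tau|=m_0(P/C)$. Each fibre of the first projection lies in a $U$-orbit. If $\Lambda$ is graded, then $\Omega$ contains a $U$-orbit of dimension exactly $|\tau|$.*

*Proof.* Consider the graded linear map $\mathfrak h\to\mathcal R$, $\phi\mapsto[\phi,x^{(0)}]$. By the count in the preceding proof, its rank at $C$ is $|N'|+m_0(P/C)$. By Lemma 2.4(3), it has a minor $\Delta$ of this size which is nonzero at $C$ and whose row set has the form $\tilde\tau=N'\sqcup\tau$. Let $\mathfrak h'\subseteq\mathfrak h$ be the graded subspace spanned by the matrix units indexing its columns.

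The function $\Delta$ depends only on $x^{(0)}$ and is a semi-invariant of $\mathcal T_0$. Hence $\widetilde\Omega=\{x\in R(\sigma)\mid\Delta(x)\ne0\}$ is $H$-stable, and $\Omega=\widetilde\Omega\cap\operatorname{Grass}(\sigma)$ is affine and $U\rtimes\mathcal T_0$-stable.

Let $h=1+\sum_k\phi_k\in1+\mathfrak h'$. The component $(h^{\pm1}.x)^{(k)}$ equals $x^{(k)}\pm[\phi_k,x^{(0)}]$ plus a polynomial in $x$ and $\phi_1,\dots,\phi_{k-1}$. For $x\in\widetilde\Omega$ and $a\in K^{\tilde\tau}$, each of the two equations
$$(h.x)|_{\tilde\tau}=a,\qquad(h^{-1}.x)|_{\tilde\tau}=a$$
can therefore be solved successively for $\phi_1,\phi_2,\dots$. Each has a unique solution $h\in1+\mathfrak h'$, which is regular in $(x,a)$.

Send $x\in\Omega$ to $(h^{-1}.x,\ x|_\tau)$, where $(h^{-1}.x)|_{\tilde\tau}=0$. In the other direction, send $(y,a)$ to $h.y$, where $(h.y)|_{\tilde\tau}=(0,a)$. By uniqueness, these morphisms are mutually inverse. Lemma 2.3 gives the claim about the fibres.

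If $\Lambda$ is graded and $x$ is the tuple of $C$, then $x^{(0)}$ satisfies the relations and lies in $\Omega$. By Theorem 3.2(2), its $U$-orbit has dimension $m_0(P/C)$. ∎

**Example 3.5.** Let $\Gamma$ have one vertex and two loops $\alpha,\beta$, and let $I$ be generated by the paths of length $L+1$. For $\sigma=\{z,\alpha z,\dots,\alpha^Lz\}$, the chart is the affine space with coordinates given by $\beta\alpha^iz=\sum_{j>i}c_{ij}\alpha^jz$. The element $\alpha^k\in\mathfrak h_k$ satisfies
$$[\alpha^k,x^{(0)}]_\alpha=0,\qquad[\alpha^k,x^{(0)}]_\beta(z)=(c_{01}-c_{k,k+1})\alpha^{k+1}z.$$
On the open set where $c_{01}\ne c_{k,k+1}$ for $1\le k<L$, the coordinates $c_{02},\dots,c_{0L}$ thus form a pivot set. Each isomorphism class in this set contains exactly one point with $\beta z=c_{01}\alpha z$.

### 3.C. Fine moduli spaces for squarefree tops

In this subsection $T$ is squarefree, so that $\operatorname{Aut}_\Lambda(P)=U\rtimes\mathcal T_0$. As in [9], a *family* over a variety is a vector bundle with a $\Lambda$-action, and two families are equivalent if their fibres are isomorphic at every point. A *fine moduli space* carries a family from which every family in the class under consideration is induced, up to equivalence, by a unique morphism.

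Regard an index $\nu=(uz_r,vz_s)\in N$ as an edge joining $r$ and $s$. An element $(a_1,\dots,a_t)\in\mathcal T_0$ multiplies $x_\nu$ by $a_s/a_r$. For $x\in\operatorname{Grass}(\sigma,\tau)$, let $\mathcal G(x)$ be the graph on $\{1,\dots,t\}$ whose edges are the $\nu$ with $\operatorname{nf}(x)_\nu\ne0$.

For $\rho\subseteq N\setminus\tau$, let $\operatorname{Grass}(\sigma,\tau,\rho)$ consist of those $x$ for which $\rho$ is a maximal forest in $\mathcal G(x)$. Put
$$Y(\sigma,\tau,\rho)=\{x\in\operatorname{Grass}(\sigma,\tau,\rho)\mid x_\nu=0\text{ for }\nu\in\tau,\ \ x_\nu=1\text{ for }\nu\in\rho\}.$$

**Theorem 3.6.** *Let $T$ be squarefree. The points of $\operatorname{Grass}(\mathbb S,\varepsilon)$ whose modules have exactly $s$ indecomposable summands form a locally closed subvariety. It has an $\operatorname{Aut}_\Lambda(P)$-stable open cover by sets $\operatorname{Grass}(\sigma,\tau,\rho)$ with $|\rho|=t-s$, and*
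$$\operatorname{Grass}(\sigma,\tau,\rho)\cong Y(\sigma,\tau,\rho)\times(K^*)^\rho\times\mathbb A^\tau.$$
*The fibres of the first projection are the $\operatorname{Aut}_\Lambda(P)$-orbits. With the family $(M_y)$, the variety $Y(\sigma,\tau,\rho)$ is a fine moduli space for the modules in $\operatorname{Grass}(\sigma,\tau,\rho)$.*

*Proof.* The torus normalizes $U$ and preserves $X(\sigma,\tau)$, so $\operatorname{nf}$ is $\mathcal T_0$-equivariant. By equation (2), the stabilizer of $\operatorname{nf}(x)$ in $\mathcal T_0$ is $A(M_x)^\times$. The algebra $A(M_x)\subseteq K^t$ is a product of copies of $K$, and it is the quotient of $\operatorname{End}_\Lambda(M_x)$ by a nilpotent ideal. So its dimension is the number $s$ of indecomposable summands of $M_x$.

The same stabilizer consists of the tuples $(a_r)$ which are constant on the connected components of $\mathcal G(x)$. Hence $s$ is the number of these components, which is upper semicontinuous on $\operatorname{Grass}(\sigma,\tau)$. Where it is fixed, a forest $\rho$ with $t-s$ edges is maximal in $\mathcal G(x)$ precisely when $\operatorname{nf}(x)_\nu\ne0$ for all $\nu\in\rho$. This proves the assertions about the cover.

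Since $\rho$ is a forest, the homomorphism $\mathcal T_0\to(K^*)^\rho$ given by the characters of its edges is a split surjection. Its kernel fixes $X(\sigma,\tau)\cap\operatorname{Grass}(\sigma,\tau,\rho)$ pointwise. This intersection is therefore isomorphic to $Y(\sigma,\tau,\rho)\times(K^*)^\rho$, with the $\mathcal T_0$-orbits as fibres of the first projection. Theorem 3.2(2) now gives the product decomposition.

Finally, take a family over a variety $Z$ with fibres in the given class. Locally on $Z$, choose sections, normed by $e(1),\dots,e(t)$, which generate the fibres. The kernels of the resulting epimorphisms from $P$ define a morphism to $\operatorname{Grass}(\mathbb S)$. By stability, its image lies in $\operatorname{Grass}(\sigma,\tau,\rho)$. Composing with the projection sends each point of $Z$ to the unique $y\in Y(\sigma,\tau,\rho)$ for which $M_y$ is isomorphic to the fibre at that point. So the local morphisms glue to the unique morphism inducing the family. ∎

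On an irreducible component of $\operatorname{Grass}(\mathbb S)$, first minimize $\varepsilon$ and then $s$. This defines a dense open subset, which is covered by its intersections with the charts of Theorem 3.6. Each intersection is classified by a closed subvariety of the corresponding $Y(\sigma,\tau,\rho)$. This is the generic classification announced in the introduction.

If $T$ is simple, then $\rho=\varnothing$. In that case the quotient of Theorem 3.2(3) is a quasi-projective coarse moduli space for all modules with layering $\mathbb S$ and profile $\varepsilon$.

## 4. Quotients when the orbit dimension is constant

The boundary of an orbit consists of orbits of smaller dimension. In view of equation (1), the hypothesis of the conjecture is thus equivalent to
$$\dim\operatorname{End}_\Lambda(P/C)\ \text{ is locally constant on }\operatorname{Grass}(\mathbb S).\tag{E}$$

Over any algebra, (E) is necessary for a coarse moduli space. Indeed, if the orbits are the fibres of a morphism, their dimension is upper semicontinuous by Chevalley's theorem. By equation (1), it is also lower semicontinuous.

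### 4.A. Graded algebras

**Theorem 4.1.** *Let $\Lambda$ be graded and $T$ arbitrary. The following are equivalent.*

1. *Condition* (E) *holds.*
2. *$\operatorname{Grass}(\mathbb S)$ has a quasi-projective geometric quotient by $\operatorname{Aut}_\Lambda(P)$ with local sections.*
3. *The modules with radical layering $\mathbb S$ have a coarse moduli space.*

If $J^3=0$, every admissible ideal of relations is homogeneous, so the theorem applies. The use of parabolic stabilizers in the proof is suggested by the treatment of closed orbits in [5].

*Proof.* Only (1) ⇒ (2) remains to be shown. We may treat one connected component $Z$ of $\operatorname{Grass}(\mathbb S)$ at a time. It is $\operatorname{Aut}_\Lambda(P)$-stable, and $\dim\operatorname{End}_\Lambda(M)$ is constant on it.

*Step 1: the profile is constant on $Z$.* Let $x\in Z\cap\operatorname{Grass}(\sigma)$. For $\lambda\in K^*$, the tuple $\sum_k\lambda^kx^{(k)}$ is conjugate to $\lambda^{-1}x$, so it satisfies the homogeneous relations. This curve therefore lies in $\operatorname{Grass}(\sigma)$, and its value $x^{(0)}$ at $\lambda=0$ lies in $Z$. That point represents $\operatorname{gr}M_x$. Now
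$$\dim\operatorname{End}_\Lambda(M_x)=\dim A(M_x)+\dim\mathfrak h-\sum_{k\ge1}\dim W_k(x).\tag{3}$$
We have inclusions
$$A(M_x)\subseteq A(\operatorname{gr}M_x),\qquad W_k(x)\supseteq[\mathfrak h_k,x^{(0)}]=W_k(x^{(0)}).$$
Since the left side of (3) takes the same value at $x$ and $x^{(0)}$, all these inclusions are equalities.

Restriction to $V_0=T$ identifies the kernel of $\mathfrak h_0\to\mathcal R_0$, $\phi\mapsto[\phi,x^{(0)}]$, with $A(\operatorname{gr}M_x)$. Hence $\dim A(M_x)$ is upper semicontinuous on $Z$. So is each function $-\dim W_k(x)=-\dim[\mathfrak h_k,x^{(0)}]$. By (3), the sum of these functions is constant, and thus each of them is constant on $Z$.

It follows that $C\mapsto A(P/C)$ is a morphism from $Z$ to a Grassmannian of subspaces of $\operatorname{End}_\Lambda(T)$. It also follows that $Z$ is open in a single $\operatorname{Grass}(\mathbb S,\varepsilon)$. Theorem 3.2 provides a quasi-projective geometric quotient $Z\to Z/U$ with local sections. These sections show that the induced action of $G=\operatorname{Aut}_\Lambda(T)=\prod_i\operatorname{GL}(e_iT)$ on $Z/U$ is morphic.

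*Step 2: the groups $A(M)^\times$ are parabolic.* The graded submodules $C=\bigoplus_lC_l$ with $P_l/C_l\cong\mathbb S_l$ form a closed subvariety of a product of Grassmannians. So the graded points of $Z$ form a projective variety $Z^{\mathrm{gr}}$. The group $G$ acts on it by the degree-preserving automorphisms of $P$, with stabilizers $A(M)^\times$.

These stabilizers have constant dimension. Hence all $G$-orbits in $Z^{\mathrm{gr}}$ are closed, and the stabilizers are parabolic. Since $A(M)=A(\operatorname{gr}M)$, the group $A(M)^\times$ is parabolic at every point of $Z$.

*Step 3: the quotient by $G$.* The algebra $A(M)$ is spanned by its units. It therefore consists of all endomorphisms of $T$ preserving a certain partial flag in each $e_iT$. Such algebras fall into finitely many conjugacy classes, each closed in the Grassmannian. As $Z$ is connected, only one class occurs. Let $\mathcal F$ be the corresponding flag variety of $G$.

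The flags consist of the spaces $(\operatorname{rad}A(M))^je_iT$, and $\operatorname{rad}A(M)$ is the orthogonal complement of $A(M)$ for the trace form on $\operatorname{End}_\Lambda(T)$. These spaces are kernels or images of bundle maps of constant rank. We thus obtain a $U$-invariant morphism $Z\to\mathcal F$, and from it a $G$-equivariant morphism $f:Z/U\to\mathcal F$. By equation (2), $y$ and $f(y)$ have the same stabilizer for every $y\in Z/U$.

Fix $o\in\mathcal F$ and put $Y=f^{-1}(o)$. For $y\in Z/U$, choose $g\in G$ with $go=f(y)$ and set $r(y)=g^{-1}y$. This is independent of $g$, because the stabilizer of $o$ fixes $Y$ pointwise. The map $r$ is a morphism, because $G\to\mathcal F$ has local sections. It is a retraction onto $Y$ whose fibres are the $G$-orbits. Therefore $Z\to Z/U\to Y$ has local sections and has the $\operatorname{Aut}_\Lambda(P)$-orbits as its fibres. ∎

### 4.B. A counterexample of Loewy length four

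**Theorem 4.2.** *There are an algebra with $J^4=0$ and a radical layering $\mathbb S$ with squarefree top such that all modules with layering $\mathbb S$ have endomorphism ring $K$, but these modules have no coarse moduli space.*

*Proof.* Let $\Gamma$ have vertices $1,\dots,6$, a loop $\omega$ at $3$, and arrows
$$b_i:i\to3,\quad p_i:i\to4,\quad l_i:i\to5\quad(i=1,2),\qquad q:4\to5,\quad r:5\to6,\quad d:3\to6.$$
Let $I$ be generated by
$$\omega^2,\qquad db_i-rqp_i,\qquad d\omega b_i-rl_i\qquad(i=1,2).$$
Every path of length $4$ contains $\omega^2$, so $J^4=0$. Take
$$\mathbb S=(S_1\oplus S_2,\ \ S_3\oplus S_4^2,\ \ S_3\oplus S_5^2,\ \ S_6^2).$$

Let $M$ have this layering. Combine the pairs $b_i$, $p_i$, $l_i$ into linear maps $b,p,l$ defined on $K^2=e_1M\oplus e_2M$. The spaces $e_3M,\dots,e_6M$ are also $2$-dimensional.

From $e_4M=e_4JM$ and $e_5M=e_5J^2M$, we see that $p$ and $q$ are bijective. The relations give $e_6M=e_6J^3M\subseteq r(e_5M)$, so $r$ is bijective. Since $db=rqp$, so are $b$ and $d$. We may thus identify all these spaces with $K^2$ in such a way that $b,p,q,r,d$ are identity maps. Then $l=\omega$, and $\omega\ne0$ because $e_3J^2M\ne0$.

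Conversely, each nonzero $2\times2$ matrix $\omega$ with $\omega^2=0$ defines in this way a module $M(\omega)$ with layering $\mathbb S$. The homomorphisms $M(\omega)\to M(\omega')$ are the diagonal matrices $g$ with $g\omega=\omega'g$. As $\omega$ is not diagonal, $\operatorname{End}_\Lambda M(\omega)=K$.

The matrices
$$\begin{pmatrix}\lambda&1\\-\lambda^2&-\lambda\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}\lambda&-\lambda^2\\1&-\lambda\end{pmatrix}$$
define two morphisms $\mathbb A^1\to\operatorname{Grass}(\mathbb S)$. They give isomorphic modules for $\lambda\ne0$ and nonisomorphic modules for $\lambda=0$. Their composites with an invariant morphism to a variety agree for $\lambda\ne0$, and hence also for $\lambda=0$. So no such morphism has the orbits as its fibres. ∎

### 4.C. A uniserial counterexample

The preceding example still has a non-separated quotient, since $U$ is trivial there and Theorem 3.6 applies. We now show that admitting prevarieties does not rescue the conjecture. The first step is an equivariant variant of the realization of affine varieties by uniserial modules in [8, Theorem G].

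Let $\omega\in M_n(K)$ have entries $1$ directly below the diagonal and $0$ elsewhere. Its centralizer is $K[\omega]$.

**Proposition 4.3.** *Let $F$ be a finite set of noncommutative polynomials in $\xi_0,\dots,\xi_m$. Let $X$ be the variety of tuples $(\xi_1,\dots,\xi_m)$ of lower triangular $n\times n$ matrices with $f(\omega,\xi_1,\dots,\xi_m)=0$ for all $f\in F$. Then there are an algebra $\Lambda$ and a sequence $\mathbb S$ of simple modules with $\operatorname{Grass}(\mathbb S)\cong X$. Under this isomorphism, the homomorphisms between two modules are the elements of $K[\omega]$ which intertwine the corresponding tuples.*

*Proof.* Let $D\ge2$ bound the degrees in $F$. Take an oriented cycle on the vertices $0,\dots,2D$, with arrows $\alpha_i:i-1\to i$ and $\beta:2D\to0$. Add arrows $\gamma_{i,j}:2j-2\to2j$ for $0\le i\le m$ and $1\le j\le D$. Put $a_j=\alpha_{2j}\alpha_{2j-1}$ and $L+1=n(2D+1)$. Let $I$ be generated by the paths of length $L+1$ and the following elements:

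- $\gamma_{i,j+1}a_j-a_{j+1}\gamma_{i,j}$, for all $i$ and all $j<D$;
- $a_2\gamma_{0,1}-a_2a_1\beta a_D\cdots a_1$;
- the elements obtained from the $f\in F$ by replacing each monomial $\xi_{i_k}\cdots\xi_{i_1}$ with $a_D\cdots a_{k+1}\gamma_{i_k,k}\cdots\gamma_{i_1,1}$.

All paths involved have length at least $2$, so $I$ is admissible. For $0\le l\le L$, let $\mathbb S_l=S_{l\bmod(2D+1)}$. There is only one arrow from each vertex to its successor on the cycle. So there is only one skeleton $\sigma$ compatible with $\mathbb S$, and $\operatorname{Grass}(\mathbb S)=\operatorname{Grass}(\sigma)$.

Order the basis of each $e_iV$ by length, identifying this space with $K^n$. At a point of $\mathbb A^N$, the $\alpha_i$ act as identity matrices and $\beta$ acts as $\omega$. The $\gamma_{i,j}$ act as arbitrary lower triangular matrices, whose entries are the coordinates. The relations say that $\gamma_{i,j}=\xi_i$ is independent of $j$, that $\xi_0=\omega$, and that the polynomials in $F$ vanish. Hence $\operatorname{Grass}(\sigma)\cong X$.

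A homomorphism commutes with the $\alpha_i$, so it is given by the same matrix at every vertex. This matrix must commute with $\omega$ and intertwine the $\xi_i$. ∎

**Theorem 4.4.** *There are an algebra $\Lambda$ and a sequence $\mathbb S$ of simple modules with the following properties.*

1. *$\operatorname{Grass}(\mathbb S)$ is isomorphic to a nonempty affine open subset of $\mathbb A^6$.*
2. *Every module with layering $\mathbb S$ has endomorphism ring $K[\theta]/(\theta^2)$, and every orbit has dimension $1$.*
3. *Every $\operatorname{Aut}_\Lambda(P)$-invariant morphism from $\operatorname{Grass}(\mathbb S)$ to a prevariety identifies two nonisomorphic modules.*

The underlying phenomenon is classical. The $2\times2$ matrices with distinct eigenvalues have no quotient scheme under conjugation by unitriangular matrices, because a triangular matrix remembers the order of its eigenvalues. Our task is to realize such an action on a whole variety $\operatorname{Grass}(\mathbb S)$ while excluding fixed points.

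*Proof.* Apply Proposition 4.3 with $n=3$, three matrices $\xi,u,v$, and the relations
$$\omega^2\xi=\xi\omega^2=0,\qquad[u,\omega]=[v,\omega]=[u,\xi]=0,$$
$$\omega\xi+\xi\omega=u^2\omega+\omega^2,\qquad v(\omega^2-4\xi^2+4u^2\xi)=\omega^2.$$
The first line gives $u=u_0+u_1\omega+u_2\omega^2$, $v=v_0+v_1\omega+v_2\omega^2$, and
$$\xi=\begin{pmatrix}0&0&0\\y&w&0\\z&y'&0\end{pmatrix},\qquad u_1[\omega,\xi]=0,\qquad\text{where}\quad[\omega,\xi]=\begin{pmatrix}0&0&0\\-w&0&0\\y-y'&w&0\end{pmatrix}.$$
With $\delta=yy'-wz$, one computes
$$\omega\xi+\xi\omega=w\omega+(y+y')\omega^2,\qquad\xi^2-w\xi=\delta\omega^2.$$
The relation for $\omega\xi+\xi\omega$ thus says that $w=u_0^2$ and $y+y'=1+2u_0u_1$. Since $u_1w=0$, we get $u_0u_1=0$. Hence $y'=1-y$ and $u^2\xi=w\xi$. The last relation becomes $v_0(1-4\delta)=1$, where
$$1-4\delta=(y-y')^2+4wz.$$
In particular, $w$ and $y-y'$ do not both vanish. So $[\omega,\xi]\ne0$, and $u_1=0$.

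Conversely, these conditions imply all the relations. The coordinates $(u_0,u_2,v_1,v_2,y,z)$ therefore identify $\operatorname{Grass}(\mathbb S)$ with the open subset of $\mathbb A^6$ on which $(2y-1)^2+4u_0^2z\ne0$. This proves (1).

The centralizer of $\xi$ in $K[\omega]$ is always $K\oplus K\omega^2$. Since $\dim\operatorname{Hom}_\Lambda(P,M)=3$, the formula for the orbit dimension gives (2).

Two tuples define isomorphic modules precisely when they are conjugate under some $1+\lambda\omega$. This conjugation fixes $u$, $v$ and $w$, and acts on the other entries by
$$y\longmapsto y-\lambda w,\qquad z\longmapsto z+\lambda(2y-1)-\lambda^2w.$$
For $b,y\in K$ with $2y\ne1$, let $C(b,y)$ be the point with this value of $y$ and with $u=b$, $z=0$, $v=(2y-1)^{-2}$. If $b\ne0$, the choice $\lambda=(2y-1)/b^2$ takes $C(b,y)$ to $C(b,1-y)$. If $b=0$, then $y$ is constant along the orbit, so $C(0,y)$ and $C(0,1-y)$ lie in different orbits.

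Let $f$ be an invariant morphism to a prevariety. Choose an affine open subset $Y'$ of the target which contains some point $f(C(0,y))$. The curve $\{y\mid2y\ne1\}$ is irreducible and stable under $y\mapsto1-y$. So for a suitable $y$, both $f(C(0,y))$ and $f(C(0,1-y))$ lie in $Y'$.

The morphisms $b\mapsto f(C(b,y))$ and $b\mapsto f(C(b,1-y))$ then map a neighborhood of $0$ into $Y'$, and they agree for $b\ne0$. As $Y'$ is separated, they agree at $b=0$. This proves (3). ∎

**Remark 4.5.** Under (E), the stabilizers are the unit groups in a vector bundle of algebras, so they form a smooth group scheme. An algebraic stack whose inertia is flat and locally of finite presentation is a gerbe over an algebraic space [14, Tag 06QJ]. Thus (E) always yields a quotient in the category of algebraic spaces. Theorem 4.4 shows that this quotient need not be a scheme. In that example, Theorem 3.2 cuts it into two quasi-projective pieces: the profile distinguishes the locus $w\ne0$ from the locus $w=0$, although the orbit dimension does not.
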